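\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{claim}{Claim}
\newcommand{\proof}{\noindent{\bf proof:}\ }
\newcommand{\qed}{\par\noindent{\bf QED}\par\medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pz}{\ket{0}\bra{0}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}

\begin{document}
\title{Maxwell Demon with a Quantum Memory:\\
Work Costs that Conditional Ageing Misses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The conditional ageing inequality (CAIN) says that the entropy of a
thermal system, conditioned on a demon's memory, does not decrease.
We ask whether the CAIN determines the work needed to run a feedback
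process. We show that it does if the memory is classical, and that
it does not if the memory is quantum. We give an exact formula for
the best fidelity with which any process can be run on a given work
budget. The formula contains a new inequality, built from a partial
transpose, which survives the many-copy limit. For a memory of
dimension $d_B$, the work cost exceeds the CAIN bound by at most
$2\ln d_B$, and examples exceed it by $\ln d_B-\ln 4$. We construct
channels on $O(j)$ qubits that never violate the CAIN by more than
$2^{-j}$, yet cost at least $j$ bits of work per run. Hence the
thermodynamics of processes, which is reversible without a memory,
is irreversible with a quantum one.

\section{Introduction}

In Refs.\cite{Szi,Lan,Ben}, Szilard, Landauer and Bennett explained
how the information held by Maxwell's demon is traded for work.
In Ref.\cite{SU}, Sagawa and Ueda gave an inequality for this trade
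under feedback control. In Ref.\cite{Tuc}, Tucci proposed a compact
law for such processes, the conditional ageing inequality (CAIN).
Let $A$ stand for the thermal variables (his $\Theta$), and $B$ for
the variables on which one conditions (his $X$). We call these the
system and the memory. With primes marking the later time, the CAIN
reads
\beq
S(A'|B')\geq S(A|B)\;.
\label{eq-cain}
\eeq
Tucci noted that not every evolution obeys it, and he applied it to
Szilard engines with a classical sensor.

Much more is known today. The channels that obey Eq.(\ref{eq-cain})
on every input were identified in Ref.\cite{Vem}; see also
Ref.\cite{GWBG}. For {\it states}, the law is known to be complete.
Extending Refs.\cite{Rio,NG}, Ji, Gour and Wilde \cite{JGW} showed
that, even with a quantum memory, one conditional free energy gives
both the work needed to form many copies of a state and the work
that can be extracted from them. For {\it processes without a
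memory}, the ordinary Second Law is complete too. Faist, Berta and
Brand\~ao \cite{FBB1,FBB2} showed that the work needed to run many
copies of a channel on arbitrary inputs is the largest increase in
free energy that the channel can cause. By Ref.\cite{Nav}, the same
amount can be recovered from the channel.

This paper treats the remaining case, that of processes with a
memory. Let $C(\cN)$ be the largest amount by which a channel $\cN$
violates the CAIN, over all inputs, including those correlated with
extra memory. This is the work per run that can be recovered from
$\cN$. Let $W(\cN)$ be the work per run needed to carry out many
copies of $\cN$, if every operation that obeys the CAIN is free.
The results just quoted suggest that $W=C$. We prove instead that
there is a further law,
\beq
\fbox{$\displaystyle
\;\;W(\cN)\geq -2\ln\nu(V\rho)
\;\;$}\;.
\label{eq-boxed}
\eeq
Here $V$ is a Stinespring isometry of $\cN$, $\rho$ is any input
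state, and $\nu$ is a weighted trace norm taken after a partial
transposition. Our results are as follows.

\begin{itemize}
\item[(a)] Eq.(\ref{eq-boxed}) comes from an exact one-shot formula,
valid for all channels and Hamiltonians (Claim \ref{cl-exact}).
Below the bound, the fidelity decays exponentially
(Claim \ref{cl-law}).
\item[(b)] $C\leq W\leq C+2\ln d_q$, where $d_q$ is the dimension of
the quantum part of the input memory (Claims \ref{cl-lower} and
\ref{cl-upper}). So $W=C$ for a classical memory.
\item[(c)] For a family of Szilard engines we find both quantities
exactly (Claim \ref{cl-twist}). From these we get channels with
$W-C>\ln d_q-\ln4$ (Claim \ref{cl-gap}). So (b) is optimal up to a
factor of 2 at leading order.
\item[(d)] There are channels on $380j$ qubits with $C\leq2^{-j}$
and $W\geq j\ln2$ (Claim \ref{cl-main}).
\end{itemize}

The reason for the new law is this. A machine that runs $\cN$ must
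leave a thermal system thermal when no work is supplied, and it must
do so even if the memory is half of a maximally entangled pair.
Feeding in such a pair turns the memory input into an output, which
is a partial transposition. The resulting constraint is not captured
by entropies.

The question whether cost equals yield in a resource theory of
channels is posed in general in Ref.\cite{LW}. Badhani and Das
\cite{BD} prove reversibility for some bipartite channels in a
different theory, where the currency is the identity gate and not
work. Lami and Regula \cite{LR} used partial transposes to prove that
entanglement is irreversible, and their tempered negativity appears
in Section \ref{sec-szi}. Our examples are built from the private
states of Ref.\cite{HHHO}, and they exploit the known fact that such
states can have small negativity and large squashed entanglement
\cite{Chr}. Another link between partial transposes and squashed
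entanglement is given in Ref.\cite{Lam}. To our knowledge, the
thermodynamic results (a)--(d) are new. The upper bound in (b) rests
on the theorem of Ref.\cite{FBB2}.

All Hilbert spaces are finite dimensional. Entropies are in nats and
work is in units of the temperature. We write $\pi$ for a maximally
mixed state, $\|\cdot\|$ for the operator norm, and
$F(\alpha,\beta)=\|\sqrt\alpha\sqrt\beta\|_1$ for the fidelity.
A subchannel is a completely positive map that does not increase the
trace. For maps, $\cT_1\leq\cT_2$ means that $\cT_2-\cT_1$ is
completely positive. Identity maps on spectators are implicit.
The results that we quote are stated in Appendix \ref{app} as
(A1)--(A5).

\section{Review of Some Properties of\\ Ageing Channels}

This section sets up the model. Claim \ref{cl-age} is due to
Ref.\cite{Vem} for zero Hamiltonians. Claim \ref{cl-bat} adapts
Proposition I of Ref.\cite{FR} to the presence of a memory.

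\subsection{Conditional Free Energy}

The systems $A$ and $A'$ have full-rank Gibbs states $\gamma$ and
$\gamma'$. The Gibbs state of a composite system is the product of
those of its parts. The conditional free energy is
\beq
f(A|B)_\rho=-S(A|B)_\rho-\tr(\rho_A\ln\gamma)
=\min_{\sigma_B}D(\rho_{AB}\|\gamma\otimes\sigma_B)\;,
\eeq
where the minimum is at $\sigma_B=\rho_B$. It is convex and
non-negative, and it vanishes only for $\rho=\gamma\otimes\rho_B$.
It does not increase when a channel acts on the conditioning side.
It obeys the chain rule $f(AA_2|B)=f(A|B)+f(A_2|AB)$.

We will use the CAIN in the form
\beq
f(A'|B'R)\leq f(A|BR)\;,
\label{eq-cain-f}
\eeq
where $R$ is any extra memory that the process does not touch.
For zero Hamiltonians and $d_{A'}=d_A$, this is Eq.(\ref{eq-cain})
with $R$ included in the memory.

Call a channel $\Phi:AB\to A'B'$ an {\it ageing channel} if
\beq
\Phi(\gamma\otimes\sigma)=\gamma'\otimes\Phi_0(\sigma)
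\eeq
for all $\sigma$ and some channel $\Phi_0:B\to B'$.

\begin{claim}\label{cl-age}
A channel obeys Eq.(\ref{eq-cain-f}) on all inputs if and only if it
is an ageing channel.
\end{claim}
\proof
By linearity, an ageing channel maps $\gamma\otimes\rho_{BR}$ to
$\gamma'\otimes\Phi_0(\rho_{BR})$. Monotonicity of $D$ then gives
Eq.(\ref{eq-cain-f}). Conversely, the input $\gamma\otimes\sigma$
has $f=0$, so its output must have $f=0$ too.
\qed

The free operations of Ref.\cite{JGW} are the ageing channels in
which $A$ does not signal to $B'$. Thus all our lower bounds on work
apply to them. The two classes coincide when there is no output
memory, as in the examples below.

\subsection{Machines and Work}

A {\it process} is a channel $\cN:AB\to A'B'$ together with a
projector $\Pi$ on $AB$. A state $\rho_{ABR}$ is {\it allowed} if
$\rho_{AB}$ is supported in $\Pi$. The projector describes what an
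earlier stage, such as a measurement, guarantees about the input.
We take $\Pi=1$ unless we say otherwise.

We count work as in Ref.\cite{JGW}. A {\it machine} is an ageing
channel $\Phi:(L_0A)B\to(L_1A')B'$. The batteries $L_0,L_1$ belong to
the system, and have zero Hamiltonians and dimensions $m_0,m_1$.
The machine spends the work $\ln(m_0/m_1)$. Its fidelity is
\beq
\inf_{\rho\ {\rm allowed}}
F\big(\Phi(\pz\otimes\rho),\;\pz\otimes\cN(\rho)\big)\;.
\eeq
Let $F_w(\cN)$ be the supremum of the fidelities of machines that
spend at most $w$. The {\it work cost} is
\beq
W(\cN)=\inf\{w:\;F_{nw}(\cN^{\otimes n})\to1
\mbox{ as }n\to\infty\}\;.
\eeq
A negative cost means that work is extracted.

The batteries can be eliminated. For a subchannel
$\cT:AB\to A'B'$, let $F(\cT)$ be the infimum of
$F(\cT(\rho),\cN(\rho))$ over allowed states, and let
$\hat\cT(\sigma)=\cT(\gamma\otimes\sigma)$. Call $\cT$
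{\it $w$-affordable} if, for some channel $\cM:B\to B'$,
\beq
\hat\cT\leq e^w\,\gamma'\otimes\cM\;.
\label{eq-afford}
\eeq

\begin{claim}\label{cl-bat}
If $\cT$ is $w$-affordable and $\delta>0$, some machine spends at
most $w+\delta$ and has fidelity at least $F(\cT)$. Moreover,
$F_w(\cN)$ is the supremum of $F(\cT)$ over all $w$-affordable $\cT$.
\end{claim}
\proof
Let $\cT$ obey Eq.(\ref{eq-afford}). Take
$m_0=\lceil1+e^wm_1\rceil$, with $m_1$ so large that
$\ln(m_0/m_1)\leq w+\delta$. Let
$\Omega=\pi_{L_1}\otimes\gamma'\otimes\pi_{B'}$. Define a map
${\cal C}:B\to L_1A'B'$ by
\begin{align}
(m_0-1)\,{\cal C}(\sigma)={}&
\big[e^w\,1_{L_1}\otimes\gamma'\otimes\cM(\sigma)
-\pz\otimes\hat\cT(\sigma)\big]\nonumber\\
&+\big[(m_0-1-e^wm_1)\,\tr\,\sigma+\tr\,\hat\cT(\sigma)\big]\,\Omega\;.
\end{align}
Both lines are completely positive, and their traces add up to
$(m_0-1)\tr\,\sigma$. So ${\cal C}$ is a channel. For $\rho$ on
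$L_0AB$, write $\rho_i=\bra{i}\rho\ket{i}$ in the battery basis, and
define the channel
\beq
\Phi(\rho)=\pz\otimes\cT(\rho_0)+\tr[\rho_0-\cT(\rho_0)]\,\Omega
+\sum_{i\neq0}{\cal C}(\tr_A\rho_i)\;.
\eeq
On a thermal input the terms with $\hat\cT$ cancel:
\beq
\Phi(\pi\otimes\gamma\otimes\sigma)=\pi\otimes\gamma'\otimes
\frac{e^wm_1\cM(\sigma)+(m_0-e^wm_1)\,\pi\,\tr\,\sigma}{m_0}\;.
\eeq
Hence $\Phi$ is a machine. Since
$\Phi(\pz\otimes\rho)\geq\pz\otimes\cT(\rho)$, its fidelity is at
least $F(\cT)$. Applying this to $e^{-\delta}\cT$, which is
$(w-\delta)$-affordable, gives $F_w(\cN)\geq e^{-\delta/2}F(\cT)$
for every $\delta>0$.

Conversely, given a machine $\Phi$, put
$\cT(\rho)=\bra{0}\Phi(\pz\otimes\rho)\ket{0}$. The fidelity of the
machine equals $F(\cT)$. Since $\pz\leq m_0\pi_{L_0}$, we have
$\hat\cT\leq(m_0/m_1)\,\gamma'\otimes\Phi_0$.
\qed

\section{What the CAIN Says About\\ the Work Cost}

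Define
\beq
C(\cN)=\sup_{R,\;\rho_{ABR}\ {\rm allowed}}
\big[f(A'|B'R)_{\cN(\rho)}-f(A|BR)_\rho\big]\;.
\eeq
Without a memory, this is the thermodynamic capacity of
Refs.\cite{Nav,FBB1}.

\begin{claim}\label{cl-add}
For any extra system $A_2$ and any allowed input,
\beq
f(A'A_2|B'R)-f(AA_2|BR)\leq C(\cN)\;.
\eeq
Also, $C(\cN_1\otimes\cN_2)=C(\cN_1)+C(\cN_2)$.
\end{claim}
\proof
By the chain rule, the left side is
\beq
\big[f(A'|B'R)-f(A|BR)\big]+\big[f(A_2|A'B'R)-f(A_2|ABR)\big]\;.
\eeq
The first bracket is at most $C(\cN)$. The second is at most zero,
because $\cN$ acts on its conditioning side. Running $\cN_1$ and then
$\cN_2$ gives subadditivity, and product inputs give the reverse
inequality.
\qed

Thus, a protocol that interleaves $n$ calls to $\cN$ with ageing
channels, however adaptively, gains at most $nC(\cN)$ in conditional
free energy. By (A5), this rate can be approached and turned into
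work: form many copies of a nearly optimal input, run $\cN$ on each,
and extract work from the outputs. In this sense $C(\cN)$ is the
work recoverable from $\cN$.

\begin{claim}\label{cl-lower}
$W(\cN)\geq C(\cN)$.
\end{claim}
\proof
Let $\cT_n$ be $nw$-affordable subchannels whose fidelities for
$\cN^{\otimes n}$ tend to 1. Fix an allowed $\rho_{ABR}$, put
$\omega=\cN(\rho)$, and write $\cT_n(\rho^{\otimes n})=p_n\omega_n$
with $\omega_n$ a state. Then $p_n\to1$ and
$\|\omega_n-\omega^{\otimes n}\|_1\to0$. By Eq.(\ref{eq-afford}),
$\cT_n$ maps $(\gamma\otimes\rho_{BR})^{\otimes n}$ to an operator
below $e^{nw}\gamma'^{\otimes n}\otimes\tau_n$, for some state
$\tau_n$. Complete $\cT_n$ to a channel by adding an orthogonal
failure flag. Monotonicity of $D$ and operator monotonicity of the
logarithm give
\beq
nf(A|BR)_\rho\geq
p_n\big[f(A'^n|B'^nR^n)_{\omega_n}-nw\big]
+p_n\ln p_n+(1-p_n)\ln(1-p_n)\;.
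\eeq
By (A1), $f(A'^n|B'^nR^n)_{\omega_n}/n\to f(A'|B'R)_\omega$.
Divide by $n$ and take the limit.
\qed

Now suppose that $B=B_cB_q$, and that the process reads $B_c$
classically. This means that
\beq
\cN(\rho)=\sum_x\cN_x(\bra{x}\rho\ket{x})\;,
\label{eq-cq}
\eeq
where $\{\ket{x}\}$ is a basis of $B_c$ and the $\cN_x:AB_q\to A'B'$
are arbitrary channels. Let $d_c,d_q$ be the dimensions of $B_c,B_q$.
Every channel has this form with $d_c=1$.

\begin{claim}\label{cl-upper}
If $\Pi=1$ and Eq.(\ref{eq-cq}) holds, then
\beq
W(\cN)\leq C(\cN)+2\ln d_q\;.
\eeq
(Thus, for a classical input memory, the CAIN gives the exact cost.)
\end{claim}
\proof
Write $C=C(\cN)$ and fix $\delta,\eta>0$. For a state $\rho$ on
$AB_q$ and a full-rank state $\sigma$ on $B'$, let
\beq
u_x(\rho,\sigma)=D(\cN_x(\rho)\|\gamma'\otimes\sigma)
-D(\rho\|\gamma\otimes\pi)\;.
\eeq
This is convex in $\sigma$. It is concave in $\rho$, because
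$S(\rho)-S(\cN_x(\rho))$ is the entropy of the environment
conditioned on the output. Since
$D(\rho\|\gamma\otimes\pi)\geq f(A|B_q)_\rho$, we have
$\inf_\sigma u_x(\rho,\sigma)\leq C$. By (A3), there is a full-rank
$\sigma_x$ with $u_x(\rho,\sigma_x)\leq C+\delta$ for all $\rho$.

Apply (A4). For each $x$ and $\ell$ we get a subchannel
$\cT_{x,\ell}$ with
$\|\cT_{x,\ell}-\cN_x^{\otimes\ell}\|_\diamond\leq\eta$ and
\beq
\cT_{x,\ell}\big((\gamma\otimes\pi)^{\otimes\ell}\big)
\leq c\,e^{\ell(C+2\delta)}(\gamma'\otimes\sigma_x)^{\otimes\ell}\;.
\eeq
For the finitely many $\ell$ not covered by (A4) we use
$\cN_x^{\otimes\ell}$ itself. The constant $c\geq1$ absorbs these
cases and does not depend on $\ell$.

Define $\cT$ on $n$ copies as follows. Read the string
$x_1\ldots x_n$, and apply $\cT_{x,\ell}$ to the $\ell$ positions
that carry the letter $x$. Then
$\|\cT-\cN^{\otimes n}\|_\diamond\leq d_c\eta$, so
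$F(\cT)\geq1-d_c\eta$ by (A2). A comparison of Choi operators shows
that ${\rm id}\leq d_q^{2n}\,\pi\,\tr(\cdot)$ on $B_q^n$. Hence
\beq
\hat\cT\leq c^{d_c}\,d_q^{2n}\,e^{n(C+2\delta)}\;
\gamma'^{\otimes n}\otimes\cM\;,
\eeq
where $\cM$ reads the string, discards $B_q^n$, and prepares
$\sigma_{x_1}\otimes\cdots\otimes\sigma_{x_n}$. By Claim \ref{cl-bat},
the rate $C+2\ln d_q+3\delta$ gives fidelity at least $1-d_c\eta$ for
all large $n$. Both $\eta$ and $\delta$ are arbitrary.
\qed

\section{Work Cost in Terms of\\ Partial Time Reversal}

Transposing one subsystem amounts to reversing time for that
subsystem alone \cite{STV}. In this section we express $F_w$ in terms
of such a reversal of the memory.

Let $V:AB\to A'B'E$ be a Stinespring isometry of $\cN$. Fix bases of
$B$ and $E$. For an operator $Y:AB\to A'B'E$, define
$Y^\Gamma:AE\to A'B'B$ by
\beq
\bra{a',b',b}Y^\Gamma\ket{a,e}=\bra{a',b',e}Y\ket{a,b}\;.
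\eeq
This only rearranges matrix entries, so
$\tr(Y^\dagger Z)=\tr(Y^{\Gamma\dagger}Z^\Gamma)$. Let
$J(\cM)=\sum_{b,\tilde b}\cM(\ket{b}\bra{\tilde b})\otimes
\ket{b}\bra{\tilde b}$ be the Choi operator of a map $\cM$ acting on
$B$. Define
\beq
\nu(Z)=\max_{\cM}
\big\|(\gamma'\otimes J(\cM))^{1/2}\,Z^\Gamma\,\gamma^{-1/2}\big\|_1\;,
\eeq
where $\cM$ runs over channels $B\to B'$. If there is no output
memory, the only channel is the trace, and
\beq
\nu(Z)=\big\|\gamma'^{1/2}Z^\Gamma\gamma^{-1/2}\big\|_1\;.
\label{eq-nu-simple}
\eeq

\begin{claim}\label{cl-exact}
For every process and every real $w$,
\beq
F_w(\cN)=\min_{\rho}\min_{Z}
\Big\{\|V\rho-Z\|_1+e^{w/2}\,\nu(Z)\Big\}\;,
\label{eq-exact}
\eeq
where $\rho$ runs over allowed states on $AB$, and $Z$ over all
operators $AB\to A'B'E$.
\end{claim}
\proof
Let $\cT_Y(\rho)=\tr_E(Y\rho Y^\dagger)$. Writing out the indices
gives $J(\hat\cT_Y)=Y^\Gamma\gamma\,Y^{\Gamma\dagger}$. So $\cT_Y$ is
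a $w$-affordable subchannel exactly when $\|Y\|\leq1$ and $Y$ lies in
\beq
\cK_w=\big\{Y:\;Y^\Gamma\gamma\,Y^{\Gamma\dagger}\leq
e^w\gamma'\otimes J(\cM)\mbox{ for some channel }\cM\big\}\;.
\eeq
This set is compact. It is convex, because the left side of the
inequality is operator convex in $Y$. For fixed $\cM$, the
inequality holds if and only if
\beq
Y^\Gamma\gamma^{1/2}=e^{w/2}(\gamma'\otimes J(\cM))^{1/2}O
\eeq
for some $O$ with $\|O\|\leq1$. Maximizing over $O$ and $\cM$ gives
\beq
\max_{Y\in\cK_w}{\rm Re}\,\tr(Y^\dagger Z)=e^{w/2}\nu(Z)\;.
\eeq
The same maximum over the unit ball $\|Y\|\leq1$ is $\|Z\|_1$.
Both sets contain a neighborhood of 0, so the support function of
their intersection is the infimal convolution of their support
functions. That is,
\beq
\phi(\rho):=\max_{Y\in\cK_w,\;\|Y\|\leq1}{\rm Re}\,\tr(Y^\dagger V\rho)
=\min_Z\Big\{\|V\rho-Z\|_1+e^{w/2}\nu(Z)\Big\}\;.
\eeq
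It remains to show that $F_w(\cN)=\min_\rho\phi(\rho)$.

Let $\cT$ be $w$-affordable, and write $\cT=\cT_{Y_1}$ with some
environment $E_1$. Let $\psi$ purify an allowed $\rho$. By (A2),
there is a contraction $O_1:E_1\to E$ such that $Y=O_1Y_1$ satisfies
\beq
F(\cT(\psi),\cN(\psi))={\rm Re}\,\tr(Y^\dagger V\rho)\;.
\eeq
Since $\cT_Y\leq\cT$, the operator $Y$ is a contraction in $\cK_w$.
Hence $F(\cT)\leq\phi(\rho)$.

Conversely, by (A3), there is one contraction $Y\in\cK_w$ with
${\rm Re}\,\tr(Y^\dagger V\rho)\geq\min\phi$ for all allowed $\rho$.
By (A2), $F(\cT_Y)\geq\min\phi$. Claim \ref{cl-bat} finishes the proof.
\qed

\begin{claim}\label{cl-mult}
$\nu(Z_1\otimes Z_2)\leq\nu(Z_1)\,\nu(Z_2)$.
\end{claim}
\proof
Let $G=\gamma'^{1/2}Z^\Gamma\gamma^{-1/2}$. By Alberti's formula in
(A2),
\beq
\nu(Z)=\max_\cM\inf_{Q>0}\tfrac12\Big\{\tr[(1_{A'}\otimes J(\cM))Q]
+\tr(G^\dagger Q^{-1}G)\Big\}\;.
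\eeq
The bracket is linear in $\cM$ and convex in $Q$. Exchange the two
optimizations by (A3), and optimize the scale of $Q$. This gives
\beq
\nu(Z)^2=\inf_{Q>0}h(Q)\,\tr(G^\dagger Q^{-1}G)\;,
\eeq
where, by semidefinite duality as in Ref.\cite{KRS},
\beq
h(Q)=\max_\cM\tr[(1_{A'}\otimes J(\cM))Q]
=\min\{\tr\,\sigma:\;\tr_{A'}Q\leq1_{B'}\otimes\sigma_B\}\;.
\eeq
The last form shows that $h(Q_1\otimes Q_2)\leq h(Q_1)h(Q_2)$.
Now restrict the infimum to products $Q_1\otimes Q_2$.
\qed

\begin{claim}\label{cl-law}
For every allowed $\rho_{AB}$ and all $n$ and $w$,
\beq
F_{nw}(\cN^{\otimes n})\leq\big[e^{w/2}\,\nu(V\rho)\big]^n\;.
\eeq
In particular, Eq.(\ref{eq-boxed}) holds.
\end{claim}
\proof
In Eq.(\ref{eq-exact}) for $\cN^{\otimes n}$, choose the state
$\rho^{\otimes n}$ and $Z=(V\rho)^{\otimes n}$. Then use
Claim \ref{cl-mult}.
\qed

Eq.(\ref{eq-exact}) determines $W$, so it contains both
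Eq.(\ref{eq-boxed}) and the CAIN bound of Claim \ref{cl-lower}.
Neither of those two bounds implies the other. For the preparation
of a state $\omega$, Eq.(\ref{eq-boxed}) gives only
$-2\ln F(\omega,\gamma')$, whereas $C=D(\omega\|\gamma')$. In the
next section, Eq.(\ref{eq-boxed}) is tight and the CAIN bound is not.

\section{Szilard's Engine}\label{sec-szi}

We consider an engine that runs on correlations alone. The demon uses
up its memory, and must hand back the system undisturbed. Thus
$A'=A$, there is no output memory, and $\cN=\tr_B$. All Hamiltonians
are zero from now on. The engine is specified by the projector $\Pi$.

Here $V=1$ and $E=B$, so $\Gamma$ is the usual partial transpose and
$\nu(Z)=\|Z^\Gamma\|_1$. The work that can be extracted per run is
$-W$. The work that the CAIN permits is
\beq
-C=\inf_{\rho_{ABR}\ {\rm allowed}}I(A:B|R)_\rho\;.
\label{eq-sq}
\eeq
This is twice the least squashed entanglement \cite{CW} of an allowed
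state. Define
\beq
\lambda(\Pi)=\min\{\|Y^\Gamma\|:\;\|Y\|\leq1,\;Y\Pi=\Pi\}\;.
\eeq

\begin{claim}\label{cl-forget}
The supremum of the work that can be extracted in one run with
fidelity 1 is $-2\ln\lambda(\Pi)$. For every allowed $\rho$,
\beq
-2\ln\lambda(\Pi)\leq-W\leq2\ln\|\rho^\Gamma\|_1\;.
\eeq
\end{claim}
\proof
Here $\cK_w=\{Y:\|Y^\Gamma\|\leq e^{w/2}\}$. A contraction $Y$ has
${\rm Re}\,\tr(Y^\dagger\rho)=1$ for all allowed $\rho$ if and only
if $Y\Pi=\Pi$. So, by the proof of Claim \ref{cl-exact}, fidelity 1
at work $w$ requires $e^{w/2}\geq\lambda(\Pi)$. Conversely, an
optimal $Y$ has $F(\cT_Y)=1$, and Claim \ref{cl-bat} turns it into a
machine. Using $Y^{\otimes n}$ gives the left inequality. The right
one is Claim \ref{cl-law}.
\qed

A contraction with $Y\Pi=\Pi$ also has $Y^\dagger\Pi=\Pi$, so $Y$ may
be taken Hermitian. Then $1/\lambda(\Pi)$ is the tempered negativity
of Ref.\cite{LR}, for any state whose support is $\Pi$. The quantity
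$\ln\|\rho^\Gamma\|_1$ is the logarithmic negativity \cite{VW}.

We will consider three cases.

\subsection{Classical Case}

Let the memory hold a copy of the position of the particle, so that
$\Pi=\sum_i\ket{ii}\bra{ii}$. The product state $\ket{00}$ is allowed,
so $C=0$. Since $\tr_B$ is an ageing channel, $W=0$ too. (A classical
record yields work only if the demon may change the state of the
particle, as in the usual expansion step.)

\subsection{Twisted Case}

Let $k\geq2$ and $d\geq1$. Take $A=(a,s)$ and $B=(b,t)$, where $a$
and $b$ have $k$ levels, $s=(s_1,\ldots,s_{k-1})$, and $t$ and each
$s_i$ have $d$ levels. Let $U_0=1$, and let $U_i$ swap $s_i$ with $t$.
The allowed vectors are
\beq
\frac1{\sqrt k}\sum_{i=0}^{k-1}\ket{ii}_{ab}\otimes U_i\ket{v}_{st}\;,
\eeq
with $\ket{v}$ arbitrary. The allowed states are private states
\cite{HHHO}, and $k=2$ is the swap example of that reference.
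The use of several registers $s_i$ is modeled on port-based
teleportation \cite{IH}. The projector has rank $d^k$ and equals
$\Pi=(P+X)/k$, where
\beq
P=\sum_i\ket{ii}\bra{ii}\otimes1\;,\qquad
X=\sum_{i\neq j}\ket{ii}\bra{jj}\otimes U_iU_j^\dagger\;.
\eeq
Let $\rho_*=\Pi/d^k$.

\begin{claim}\label{cl-twist}
For this engine,
\beq
-C=2\ln k\;,\qquad
-W=2\ln\|\rho_*^\Gamma\|_1=2\ln\Big(1+\frac{k-1}{d}\Big)\;.
\eeq
(Thus, the CAIN can permit an arbitrarily large amount of work when
an arbitrarily small amount is available.)
\end{claim}
\proof
The calculation of $C$ is the known one for private states
\cite{Chr}. Any allowed state has the form
\beq
\rho_{ABR}=\frac1k\sum_{i,j}\ket{ii}\bra{jj}\otimes
U_i\,\xi_{stR}\,U_j^\dagger\;.
\eeq
Put $\xi^i=U_i\xi U_i^\dagger$. For every $i$, we have
$S(ABR)=S(stR)_{\xi^i}$ and $S(R)=S(R)_{\xi^i}$. The marginals on
$AR$ and $BR$ are block diagonal in $i$. Hence
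$S(AR)=\ln k+\frac1k\sum_iS(sR)_{\xi^i}$, and likewise for $BR$.
Therefore
\beq
I(A:B|R)=2\ln k+\frac1k\sum_iI(s:t|R)_{\xi^i}\geq2\ln k\;.
\label{eq-cmi}
\eeq
Equality holds when $\xi$ is the pure state $\ket{0\cdots0}$.

To find $W$, note that $P^\Gamma=P$ and
\beq
X^\Gamma=\sum_{i\neq j}\ket{ij}\bra{ji}\otimes(U_iU_j^\dagger)^\Gamma\;.
\eeq
The operator $P$ and the terms of this sum have mutually orthogonal
ranges, and so do their adjoints. For $i\neq j$, the operator
$U_iU_j^\dagger$ permutes the registers and does not fix $t$. So it
equals $U_1$ multiplied on each side by a permutation of the $s$
registers. The partial transpose of a swap is $d$ times a rank-one
projector. Hence $(U_iU_j^\dagger)^\Gamma$ has $d^{k-2}$ nonzero
singular values, all equal to $d$. It follows that
\beq
\|\rho_*^\Gamma\|_1=\frac{kd^k+k(k-1)d^{k-1}}{kd^k}=1+\frac{k-1}{d}\;.
\eeq
Next, let
\beq
Y=\frac{dP+X}{d+k-1}=\Pi+\frac{d-1}{d+k-1}(P-\Pi)\;.
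\eeq
The second form shows that $\|Y\|=1$ and $Y\Pi=\Pi$. The first shows
that $\|Y^\Gamma\|=d/(d+k-1)$. So the two bounds of
Claim \ref{cl-forget} coincide.
\qed

\subsection{Bound Entangled Case}

Let $\Pi$ project onto the complement of an unextendible product
basis \cite{UPB}. Then $\Pi^\Gamma\geq0$, and the range of $\Pi$
contains no product vector.

\begin{claim}
For this engine, $-C>0$ and $W=0$.
\end{claim}
\proof
Every allowed state on $AB$ is entangled, and these states form a
compact set. Squashed entanglement is continuous \cite{AF} and is
positive on entangled states \cite{BCY}. So Eq.(\ref{eq-sq}) is
positive. The state $\rho=\Pi/\tr\,\Pi$ has $\|\rho^\Gamma\|_1=1$,
and $Y=1$ shows that $\lambda(\Pi)\leq1$. Now use
Claim \ref{cl-forget}.
\qed

The following table collects these results. The maximally entangled
pair is the twisted case with $d=1$.
\beq
\begin{array}{l|c|c|}
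&\mbox{work permitted by the CAIN}&\mbox{work extractable}\\
\hline
\mbox{classical record}&0&0\\
\hline
\mbox{maximally entangled}&2\ln k&2\ln k\\
\hline
\mbox{twisted}&2\ln k&2\ln\big(1+\frac{k-1}{d}\big)\\
\hline
\mbox{bound entangled}&>0&0\\
\hline
\end{array}
\eeq

\section{Irreversible Processes}

The engines above accept only some inputs. In this section we build
channels that accept all inputs and still have $W>C$.

Let $\Pi$ be the twisted projector, and let $L$ be an output system
with $m\geq k^2$ levels. Define a channel $\cN_m:AB\to AL$ by
\beq
\cN_m(\rho)=\tr_B(\Pi\rho\Pi)\otimes\pz_L
+\tr[(1-\Pi)\rho]\;\pi_A\otimes\pi_L\;.
\eeq
It tests whether the input lies in $\Pi$. If so, it returns $A$
together with a charged battery. If not, it returns a thermal state.
Let $g(\epsilon)=(1+\epsilon)\ln(1+\epsilon)-\epsilon\ln\epsilon$.

\begin{claim}\label{cl-test}
With all inputs allowed,
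\beq
\nu(V\rho_*)=\frac{1}{\sqrt m}\Big(1+\frac{k-1}{d}\Big)\;,
\label{eq-nu-test}
\eeq
and
\beq
C(\cN_m)\leq\ln\frac m{k^2}+\max_{0\leq\epsilon\leq1}
\Big[2\epsilon\ln d_A+g(\epsilon)-\epsilon^2\ln\frac m{k^2}\Big]\;.
\label{eq-c-test}
\eeq
\end{claim}
\proof
Choose $E=B\oplus E_1$, with one summand for each outcome of the test.
Then $V\rho_*=\rho_*\otimes\ket{0}_L$. Eq.(\ref{eq-nu-test}) follows
from Eq.(\ref{eq-nu-simple}), with $\gamma=1/d_A$ and
$\gamma'=1/(md_A)$, and from Claim \ref{cl-twist}.

Now take any $\rho_{ABR}$, and let $p=\tr(\Pi\rho)=1-\epsilon^2$.
If $p=0$, the output has $f=0$ and there is nothing to prove.
Otherwise let $\rho^+=\Pi\rho\Pi/p$. The failure branch has $f=0$.
So convexity of $f$ and Eq.(\ref{eq-cmi}) give
\beq
f(AL|R)_{\cN_m(\rho)}\leq p\big[\ln m+f(A|R)_{\rho^+}\big]
\leq p\Big[\ln\frac m{k^2}+f(A|BR)_{\rho^+}\Big]\;.
\eeq
The states $\rho$ and $\rho^+$ have purifications with overlap
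$\sqrt p$. Hence $\frac12\|\rho-\rho^+\|_1\leq\epsilon$, and (A1) gives
\beq
f(A|BR)_{\rho^+}\leq f(A|BR)_\rho+2\epsilon\ln d_A+g(\epsilon)\;.
\eeq
Combine the last two inequalities, and use $p\leq1$ and
$f(A|BR)_\rho\geq0$.
\qed

\begin{claim}\label{cl-gap}
For every $d\geq2$, there is a channel with an input memory of
dimension $d_B=d^2$ and
\beq
W-C>\ln d_B-\ln4\;.
\eeq
\end{claim}
\proof
Take $k=d$. The maximum in Eq.(\ref{eq-c-test}) tends to 0 as
$m\to\infty$. By Claims \ref{cl-law} and \ref{cl-test},
\beq
\liminf_{m\to\infty}\,[W(\cN_m)-C(\cN_m)]
\geq2\ln d-2\ln\Big(2-\frac1d\Big)>\ln d_B-\ln4\;.
\eeq
\qed

In these examples both $C$ and $W$ are large. We now make $C$
exponentially small while keeping $W$ large.

\begin{claim}\label{cl-main}
For every integer $j\geq1$, there is a channel $\cG_j:AB\to AB$, with
$A$ made of $360j$ qubits, $B$ made of $20j$ qubits, and zero
Hamiltonians, that has the following properties.
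\begin{itemize}
\item[(i)] For every $R$ and every state $\rho_{ABR}$,
\beq
S(A|BR)_{\cG_j(\rho)}\geq S(A|BR)_\rho-2^{-j}\;.
\eeq
\item[(ii)] For all $n$ and $w$,
\beq
F_{nw}(\cG_j^{\otimes n})\leq\big(e^w\,2^{-j}\big)^{n/2}\;.
\eeq
\end{itemize}
Hence $C(\cG_j)\leq2^{-j}$ and $W(\cG_j)\geq j\ln2$.
\end{claim}
\proof
Take $k=d=2$ and $m=2^{34}$, so that $\cN_m$ acts on two system
qubits and two memory qubits. The function $g$ is concave, and its
tangent at $\epsilon=1/15$ gives
$g(\epsilon)\leq4\epsilon\ln2+\ln\frac{16}{15}$. Also,
$8\epsilon-32\epsilon^2\leq\frac12$ and $(16/15)^{10}<2$.
So Eq.(\ref{eq-c-test}) gives $C(\cN_m)\leq32.6\ln2$.
By Claim \ref{cl-add},
\beq
C(\cN_m^{\otimes10j})\leq c\;,\qquad c=326j\ln2\;.
\eeq

Let $A_1$ and $B$ be the input system and memory of
$\cN_m^{\otimes10j}$. Add an input system $K$ of $327j$ qubits, and
put $q=2^{-327j}$. Define a channel $\cG$ as follows. Measure $K$ in
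the computational basis and discard it. If the result is $0$, apply
$\cN_m^{\otimes10j}$. Otherwise discard $A_1B$ and output the
maximally mixed state.

We first bound $C(\cG)$. Dephasing $K$ is an ageing channel and does
not change the output. So it suffices to consider inputs
$\sum_xp_x\ket{x}\bra{x}\otimes\rho^x_{A_1BR}$. Write $p=p_0$ and
$f_0=f(A_1|BR)_{\rho^0}$, and let $D_2(p\|q)$ be the binary relative
entropy. For the input,
\beq
f(KA_1|BR)=f(K|BR)+f(A_1|KBR)\geq D_2(p\|q)+pf_0\;.
\eeq
By convexity, the output has $f\leq p(f_0+c)$. Therefore
\beq
C(\cG)\leq\max_p\,[pc-D_2(p\|q)]=\ln(1-q+qe^c)\leq qe^c=2^{-j}\;.
\eeq

Next, evaluate Eq.(\ref{eq-nu-simple}) for $\cG$ on the input
$\pz_K\otimes\rho_*^{\otimes10j}$. The register $K$ contributes a
factor $q^{-1/2}$, and each copy of $\cN_m$ contributes the factor in
Eq.(\ref{eq-nu-test}). Since $(3/2)^{10}<2^6$,
\beq
\nu=2^{327j/2}\Big(2^{-17}\cdot\frac32\Big)^{10j}
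\leq2^{327j/2}\,2^{-164j}=2^{-j/2}\;.
\eeq
So Claim \ref{cl-law} gives (ii) for $\cG$.

Finally, $\cG$ has $347j$ input system qubits, $360j$ output system
qubits, and no output memory. To get $\cG_j$, add $13j$ input system
qubits that are discarded, and output the memory in the state
$\ket{0}$. Preparing or discarding maximally mixed system qubits is
an ageing channel, and so is preparing or discarding a memory.
Hence each of $\cG$ and $\cG_j$ is obtained from the other by
composing with ageing channels. They therefore have the same $C$, and
their tensor powers have the same $F_w$. For $\cG_j$, the change in
$f$ is minus the change in $S(A|BR)$, which gives (i).
\qed

Thus, almost none of the work spent on running $\cG_j$ can be
recovered from it. Setting $n=1$ and $w=0$ in (ii) shows something
more. Although $\cG_j$ obeys the CAIN to within $2^{-j}$ on every
input, every channel that obeys it exactly has worst-case fidelity at
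most $2^{-j/2}$ with $\cG_j$. We have not tried to optimize the
numbers of qubits.

Two questions remain open. We do not have a single-copy formula for
$W(\cN)$ when the memory is quantum, since Eq.(\ref{eq-exact}) must
be evaluated on many copies. We also do not know the leading
coefficient of the largest possible gap $W-C$, which lies between
$\ln d_B$ and $2\ln d_B$ by Claims \ref{cl-upper} and \ref{cl-gap}.

\appendix

\section{Appendix: Results Quoted\\ from the Literature}\label{app}

Besides the monotonicity of relative entropy and strong
subadditivity, we use the following results.

\begin{itemize}
\item[(A1)] (Refs.\cite{AF,Win}.) If
$\frac12\|\rho-\sigma\|_1\leq\epsilon\leq1$, then
\beq
|S(A|B)_\rho-S(A|B)_\sigma|\leq2\epsilon\ln d_A+g(\epsilon)\;.
\eeq

\item[(A2)] (See Ref.\cite{Wat}.) Let $\alpha,\beta$ be positive
semidefinite operators, with purifications $\ket{u},\ket{v}$.
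Uhlmann's theorem says that $F(\alpha,\beta)$ is the maximum of
${\rm Re}\,\langle Ou|v\rangle$ over contractions $O$ between the
purifying spaces. Alberti's formula says that
\beq
F(\alpha,\beta)=\inf_{Q>0}\tfrac12\big[\tr(\alpha Q)+\tr(\beta Q^{-1})\big]\;.
\eeq
Also, $2F(\alpha,\beta)\geq\tr\,\alpha+\tr\,\beta-\|\alpha-\beta\|_1$.

\item[(A3)] (Ref.\cite{Sion}.) Let $u(x,y)$ be concave and continuous
in $x$ on a compact convex set, and convex and continuous in $y$ on a
convex set. Then $\max_x\inf_yu=\inf_y\max_xu$.

\item[(A4)] (Ref.\cite{FBB2}, the construction with Gibbs-preserving
maps.) Let ${\cal E}$ be a channel, and let $\tau,\tau'$ be full-rank
states on its input and output. Put
$\kappa=\max_\rho[D({\cal E}(\rho)\|\tau')-D(\rho\|\tau)]$.
For all $\delta,\eta>0$ and all large enough $\ell$, there is a
subchannel $\cT$ with
\beq
\|\cT-{\cal E}^{\otimes\ell}\|_\diamond\leq\eta\;,\qquad
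\cT(\tau^{\otimes\ell})\leq e^{\ell(\kappa+\delta)}\tau'^{\otimes\ell}\;.
\eeq

\item[(A5)] (Ref.\cite{JGW}, Theorems 1 and 2.) For any fixed error
in $(0,1)$, the work per copy needed to form $\rho_{AB}^{\otimes n}$,
and the work per copy that can be extracted from it, both tend to
$f(A|B)_\rho$. We use this only to interpret $C$.
\end{itemize}

\end{document}
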